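\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\ldim}{\operatorname{\ell\text{-}dim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gp}[3]{(#1\mid#2)_{#3}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Asymptotic dimension of quasi-cobounded hyperbolic spaces]{A short proof of the dimension formula for quasi-cobounded hyperbolic spaces}
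\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cordes, Hartnick and Toni\'c, which extends the Buyalo--Lebedeva theorem: the asymptotic dimension of a quasi-cobounded hyperbolic proper geodesic space exceeds by one both the topological and the linearly controlled dimension of its boundary. The upper bound comes from two applications of one elementary lemma about chains, first to balls in the boundary and then to annuli in the space. No embedding theorem, no mapping theorem for asymptotic dimension and no merging of open covers is needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to compute the asymptotic dimension of a hyperbolic group, or of a hyperbolic approximate group, by writing down a coloring. We first state the result, then recall how it has been proved so far, and finally explain what is simplified here and what is borrowed.

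\subsection{Statement of the main result}

A metric space $X$ is \emph{quasi-cobounded} if there are $K\geq 1$ and $C\geq 0$ such that for all $x,y\in X$ some $(K,C)$-quasi-isometry $f\colon X\to X$ satisfies $d(f(x),y)\leq C$. After changing $f$ at one point and enlarging $C$, we may and will require $f(x)=y$. If $X$ is hyperbolic, then a metric $\rho$ on its Gromov boundary $\partial X$ is \emph{visual} if there are $o\in X$, $a>1$ and $b\geq 1$ with
\[
b^{-1}a^{-\gp{\xi}{\eta}{o}}\leq\rho(\xi,\eta)\leq b\,a^{-\gp{\xi}{\eta}{o}}\qquad(\xi,\eta\in\partial X).
\]
We are going to prove the following result \cite[Thm.\ 7.3]{CHT}. The three notions of dimension in it are recalled in Definition \ref{DefDim}.

\begin{theorem}[Cordes--Hartnick--Toni\'c]\label{Main}
Let $X$ be a proper geodesic hyperbolic space and let $\rho$ be a visual metric on $\partial X$. If $X$ is quasi-cobounded, then
\[
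\asdim X=\dim\partial X+1=\ldim(\partial X,\rho)+1<\infty.
\]
\end{theorem}

\begin{corollary}[Hyperbolic approximate groups]\label{MainAG}
Every hyperbolic approximate group $(\Lambda,\Lambda^\infty)$ satisfies $\asdim\Lambda=\dim\partial\Lambda+1$.
\end{corollary}

\subsection{A historical perspective}

\begin{remark}[Earlier proofs]
For hyperbolic groups the formula goes back to a conjecture of Gromov \cite[1.E$_1'$]{Gromov}. It was proved by Buyalo and Lebedeva \cite{BL}, more generally for cobounded spaces. Their proof and that of \cite{CHT} consist of three inequalities.
\begin{itemize}
\item The inequality $\asdim X\leq\ldim\partial X+1$ was obtained by Buyalo \cite{Bu1}, using maps into nerves of covers. In \cite{BS,CHT} it is deduced from his embedding of $X$ into a product of trees \cite{Bu2}. Recently, Metaftsis and Tselekidis \cite{MT} have derived it by transferring covers of $\partial X$ to spheres in $X$ and invoking the asymptotic Hurewicz theorem \cite{BD}.
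\item The inequality $\ldim\partial X\leq\dim\partial X$ is proved in \cite{BL} by merging open covers of subspaces inductively, while keeping track of meshes and Lebesgue numbers. This is delicate, because Lebesgue numbers change under restriction. Cordes, Hartnick and Toni\'c point out a resulting gap, and their extension follows corrections by Lebedeva \cite[Sec.\ 7.4]{CHT}.
\item The inequality $\asdim X\geq\dim\partial X+1$ is \cite[Thm.\ 10.1.2]{BS}. It rests on the classical formula for the dimension of a product with an interval.
\end{itemize}
\end{remark}

\begin{remark}[The present proof and its sources]
Our main simplification concerns the first inequality. We cut $X$ into annuli and color each annulus by a coloring of the boundary with $n+1$ colors. These are taken from a palette of $n+2$ colors, and the omitted color changes cyclically. A monochromatic chain is then confined to $n+1$ annuli, and the elementary Lemma \ref{Chain} bounds its diameter. The colorings of different annuli need not be compatible in any way.

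For the second inequality we keep the strategy of \cite{BL}, which treats finitely many families of balls at rapidly decreasing scales. However, Lemma \ref{Chain} shows that colorings of these families can simply be superimposed. The merging procedure and its estimates therefore disappear. For the third inequality we include the known argument.

Lemma \ref{Chain} is a form of the finite union lemma of Brodskiy, Dydak, Levin and Mitra \cite{BDLM}. Omitting colors cyclically along layers is a device from clustered graph coloring, see \cite{DEMWW}; layerings are applied to asymptotic dimension in \cite{Bonamy}. The three lemmas of Section \ref{SecHyp} are also known, but we prove them. Apart from textbook facts about hyperbolic spaces, the only result that we quote is the classical product formula (Theorem \ref{Product}), and it enters only into the lower bound.
\end{remark}

\section{Background on dimension theory}

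Throughout this section, $(Y,d)$ is a non-empty metric space and $m\in\bN_0$. The \emph{multiplicity} of an open cover $\cU$ of $Y$ is the largest number of members with a common point, its \emph{mesh} is $\sup_{U\in\cU}\diam U$, and its \emph{Lebesgue number} is $\inf_{y\in Y}\sup_{U\in\cU}\dist(y,Y\setminus U)$.

\begin{definition}\label{DefDim}
\begin{enumerate}[(i)]
\item $\asdim Y\leq m$ if, for every $R>0$, the space $Y$ is covered by $m+1$ families of uniformly bounded sets such that distinct sets in the same family are at distance at least $R$.
\item For compact $Y$, $\dim Y\leq m$ if $Y$ has open covers of multiplicity at most $m+1$ and arbitrarily small mesh.
\item $\ldim Y\leq m$ if there is $\delta\in(0,1)$ such that, for all small $r>0$, some open cover has multiplicity at most $m+1$, mesh at most $r$ and Lebesgue number at least $\delta r$.
\end{enumerate}
By convention, $\dim\emptyset=\ldim\emptyset=-1$.
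\end{definition}

Clearly $\dim Y\leq\ldim Y$ for compact $Y$. We will work with all three dimensions through the following notion.

\begin{definition}
An \emph{$s$-chain} is a finite sequence in which consecutive terms are at distance at most $s$. A set $A\subset Y$ is \emph{$(s,D)$-small} if the endpoints of every $s$-chain in $A$ are at distance at most $D$. An \emph{$(s,D)$-coloring} is a coloring in which every color class is $(s,D)$-small.
\end{definition}

Smallness is preserved if we shrink $A$, decrease $s$ or increase $D$. Thus a cover by $m+1$ sets which are $(s,D)$-small yields an $(s,D)$-coloring with $m+1$ colors. The following translation is standard.

\begin{lemma}[Covers vs.\ colorings]\label{Dictionary}
Let all colorings use at most $m+1$ colors.
\begin{enumerate}[(i)]
\item $\asdim Y\leq m$ if and only if for every $s>0$ there is an $(s,D)$-coloring of $Y$ for some $D<\infty$.
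\item If $Y$ is compact, then $\dim Y\leq m$ if and only if for every $D>0$ there is an $(s,D)$-coloring of $Y$ for some $s>0$.
\item If $Y$ is bounded, then $\ldim Y\leq m$ if and only if there is $\varepsilon\in(0,1]$ such that $Y$ has an $(\varepsilon r,r)$-coloring for all small $r>0$. One can then choose $\varepsilon$ so that this holds for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an $(s,D)$-coloring, call two points equivalent if a monochromatic $s$-chain joins them. The equivalence classes have diameter at most $D$, and distinct classes of the same color are at distance at least $s$. Conversely, families as in Definition \ref{DefDim}.(i) with $R>s$ have $(s,D)$-small unions for some $D$. This gives (i). Moreover, the open $s/2$-neighborhoods of the classes form a cover of multiplicity at most $m+1$, mesh at most $D+s$ and Lebesgue number at least $s/2$. This gives the ``if'' parts of (ii) and (iii).

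Now let $\cU$ be an open cover of multiplicity at most $m+1$, mesh at most $D$ and Lebesgue number at least $L>0$. For $y\in Y$, list the numbers $\min\{L,\dist(y,Y\setminus U)\}$, $U\in\cU$, in decreasing order, adding zeros if necessary:
\[
L=u_1\geq u_2\geq\dots\geq u_{m+2}=0.
\]
Color $y$ by an index $i$ with $u_i-u_{i+1}\geq L/(m+1)$. The $i$ members of $\cU$ which give the largest values all contain $y$. As the listed numbers are $1$-Lipschitz in $y$, this set of $i$ members is constant along every $s$-chain of color $i$, where $s\coloneqq L/(3m+3)$. Hence we have an $(s,D)$-coloring. This gives the ``only if'' parts, since open covers of compact spaces have positive Lebesgue number.

Finally, suppose that $\varepsilon$ works in (iii) for $r\leq r_0$, and let $\Delta\coloneqq\max\{r_0,\diam Y\}$. Then $\varepsilon r_0/\Delta$ works for all $r$: use the coloring for $r_0$ if $r_0\leq r\leq\Delta$, and a constant coloring if $r>\Delta$.
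\end{proof}

The next lemma is our main tool.

\begin{lemma}[Chain lemma]\label{Chain}
Let $s_0,\dots,s_N>0$ and $A_1,\dots,A_N\subset Y$. Assume that $s_j\leq s_{j-1}/3$ and that $A_j$ is $(s_j,s_{j-1}/3)$-small for $1\leq j\leq N$. Then $A_1\cup\dots\cup A_N$ is $(s_N,s_0)$-small.
\end{lemma}

\begin{proof}
Say that a chain has \emph{level $j$} if it is an $s_j$-chain whose interior terms lie in $A_1\cup\dots\cup A_j$. From a chain of level $j\geq1$, delete all interior terms in $A_j$. Each maximal block of deleted terms is an $s_j$-chain in $A_j$, so it leaves a gap of length at most
\[
s_j+s_{j-1}/3+s_j\leq s_{j-1}.
\]
We obtain a chain of level $j-1$ with the same endpoints. Starting from level $N$, we arrive at an $s_0$-chain without interior terms.
\end{proof}

For the lower bound we need the following classical result \cite{Hurewicz,Morita}.

\begin{theorem}[Hurewicz, Morita]\label{Product}
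If $Z$ is a non-empty compact metric space, then $\dim(Z\times[0,1])=\dim Z+1$.
\end{theorem}

\section{Quasi-cobounded hyperbolic spaces}\label{SecHyp}

If $X$ is bounded, then $\asdim X=0$ and $\partial X=\emptyset$, so Theorem \ref{Main} holds. We may thus work in the following setting.

\begin{notation}[General setting]
Let $X$ and $\rho$ be as in Theorem \ref{Main}, with $X$ unbounded, and put $Z\coloneqq\partial X\neq\emptyset$. Rescaling the metric of $X$ affects neither the hypotheses nor the conclusion, so we assume that $a=e$. We write $u\lesssim v$ if $u\leq v+\mathrm{const}$, where the constant depends only on $X,o,\rho,K,C$. We write $u\approx v$ if $u\lesssim v\lesssim u$. With the convention $\log0=-\infty$ we then have
\[
\gp{\xi}{\eta}{o}\approx-\log\rho(\xi,\eta)\qquad(\xi,\eta\in Z).
\]
\end{notation}

\begin{remark}[Standard facts]
Recall that $\gp{x}{y}{w}=\frac12(d(w,x)+d(w,y)-d(x,y))$ for $x,y,w\in X$. We use the following facts from \cite[Ch.\ III.H]{BH} and \cite[Ch.\ 2]{BS}.
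\begin{enumerate}[(H1)]
\item The space $\overline X=X\cup Z$ is compact and metrizable, and $\rho$ induces the topology of $Z$. For every $\xi\in Z$ we can fix a geodesic ray $\gamma_\xi$ from $o$ to $\xi$.
\item For $w\in X$ and $x,y,z\in\overline X$ we have $\gp{x}{z}{w}\gtrsim\min\{\gp{x}{y}{w},\gp{y}{z}{w}\}$. If $x_i,y_i\in X$ converge to $x,y$, then the lower and upper limits of $\gp{x_i}{y_i}{w}$ are $\approx\gp{x}{y}{w}$.
\item Every $(K,C)$-quasi-isometry $f$ of $X$ extends to $Z$, and
\[
K^{-1}\gp{x}{y}{w}\lesssim\gp{f(x)}{f(y)}{f(w)}\lesssim K\gp{x}{y}{w}\qquad(w\in X,\ x,y\in\overline X).
\]
\end{enumerate}
For $x,y\in X$ the estimate in (H3) follows from the Morse lemma, since $\gp{x}{y}{w}\approx\dist(w,[x,y])$. It passes to the boundary by (H2).
\end{remark}

We begin with the distance formula which underlies the cone construction of Bonk and Schramm \cite{BoS}.

\begin{lemma}[Distances between rays]\label{Rays}
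For all $\xi,\eta\in Z$ and $s,t\geq0$,
\[
d(\gamma_\xi(s),\gamma_\eta(t))\approx\max\{|s-t|,\ s+t+2\log\rho(\xi,\eta)\}.
\]
\end{lemma}

\begin{proof}
Let $x\coloneqq\gamma_\xi(s)$ and $y\coloneqq\gamma_\eta(t)$. By (H2) we have $\gp{x}{\xi}{o}\approx s$ and $\gp{y}{\eta}{o}\approx t$, and therefore
\[
\gp{x}{y}{o}\gtrsim\min\{s,\gp{\xi}{\eta}{o},t\}\quad\text{and}\quad\gp{\xi}{\eta}{o}\gtrsim\min\{s,\gp{x}{y}{o},t\}.
\]
Since $\gp{x}{y}{o}\leq\min\{s,t\}$, it follows that $\gp{x}{y}{o}\approx\min\{s,t,-\log\rho(\xi,\eta)\}$. Now use $d(x,y)=s+t-2\gp{x}{y}{o}$.
\end{proof}

Quasi-coboundedness enters only through the next two lemmas, which correspond to results in \cite[Sec.\ 5.2]{CHT}.

\begin{lemma}[Visuality]\label{Visual}
Let $x\in X$ and $t\coloneqq d(o,x)$. Then $d(x,\gamma_\xi(t))\lesssim0$ for some $\xi\in Z$.
\end{lemma}

\begin{proof}
Fix a geodesic ray $\gamma$. For $i\in\bN$ choose a $(K,C)$-quasi-isometry which maps $\gamma(i)$ to $x$, and let $y_i,z_i$ be the images of $\gamma(0),\gamma(2i)$. Then $\gp{y_i}{z_i}{x}\lesssim0$ by (H3). By (H2), some $x_i\in\{y_i,z_i\}$ satisfies $\gp{o}{x_i}{x}\lesssim0$, that is, $\gp{x}{x_i}{o}\gtrsim t$. Since $d(x,x_i)\to\infty$, a subsequence of $(x_i)$ converges to some $\xi\in Z$, and $\gp{x}{\xi}{o}\gtrsim t$. Hence $\gp{x}{\gamma_\xi(t)}{o}\gtrsim t$ by (H2), which is the claim.
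\end{proof}

\begin{notation}[Polar coordinates]
For $x\in X$ put $t_x\coloneqq d(o,x)$ and choose $\xi_x\in Z$ as in Lemma \ref{Visual}. We fix $c\geq0$ which bounds the additive error in Lemma \ref{Rays} and also satisfies
\begin{equation}\label{Polar}
\bigl|\,d(x,y)-\max\{|t_x-t_y|,\ t_x+t_y+2\log\rho(\xi_x,\xi_y)\}\,\bigr|\leq c\qquad(x,y\in X).
\end{equation}
\end{notation}

\begin{lemma}[Magnification]\label{Magnify}
There is $\lambda\geq1$ such that every closed ball $B\subset Z$ of radius $r\in(0,1]$ admits a map $f\colon B\to Z$ with
\begin{equation}\label{Mag}
\lambda^{-1}\Bigl(\frac{\rho(\xi,\eta)}{r}\Bigr)^{K}\leq\rho(f(\xi),f(\eta))\leq\lambda\Bigl(\frac{\rho(\xi,\eta)}{r}\Bigr)^{1/K}\qquad(\xi,\eta\in B).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be the center of $B$, $t\coloneqq-\log r$ and $w\coloneqq\gamma_\zeta(t)$. For distinct $\xi,\eta\in B$ and large $u$, Lemma \ref{Rays} gives
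\[
d(w,\gamma_\xi(u))\approx u-t\approx d(w,\gamma_\eta(u)),\qquad d(\gamma_\xi(u),\gamma_\eta(u))\approx2u+2\log\rho(\xi,\eta).
\]
Letting $u\to\infty$, we get $\gp{\xi}{\eta}{w}\approx-\log(\rho(\xi,\eta)/r)$. Now apply (H3) to a $(K,C)$-quasi-isometry $f$ with $f(w)=o$, and exponentiate.
\end{proof}

\section{Asymptotic dimension vs.\ dimension of the boundary}

In this section we prove Theorem \ref{Main}, assuming the following result. Its proof is given in Section \ref{SecLdim}.

\begin{theorem}[Linear control]\label{Ldim}
We have $\ldim Z=\dim Z<\infty$.
\end{theorem}

Put $n\coloneqq\ldim Z$. By Lemma \ref{Dictionary}.(iii) there is $\varepsilon\in(0,1]$ such that $Z$ has an $(\varepsilon r,r)$-coloring with $n+1$ colors for every $r>0$.

\begin{construction}[Coloring the annuli]\label{Annuli}
Given $R>0$, set
\[
T\coloneqq R+c+\log(3/\varepsilon)\quad\text{and}\quad s_k\coloneqq e^{(n+1-k)T}\qquad(k\in\bZ).
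\]
Then $s_k\leq\varepsilon s_{k-1}/3$, so for every $k\geq0$ there is an $(s_k,s_{k-1}/3)$-coloring $\chi_k$ of $Z$ with $n+1$ colors. As names for these colors we use the elements of $\bZ/(n+2)\bZ$ \emph{other than the class of $k$}. We say that $x\in X$ lies in the \emph{$k$th annulus} if $kT\leq t_x<(k+1)T$, and in this case we give $x$ the color $\chi_k(\xi_x)$.
\end{construction}

\begin{proposition}[Upper bound]\label{Upper}
Construction \ref{Annuli} yields an $(R,(4n+6)T+c)$-coloring of $X$ with $n+2$ colors. In particular, $\asdim X\leq n+1$.
\end{proposition}

\begin{proof}
Consider an $R$-chain in $X$ of color $i$. By \eqref{Polar}, consecutive terms $x,y$ satisfy
\[
|t_x-t_y|\leq T\quad\text{and}\quad t_x+t_y+2\log\rho(\xi_x,\xi_y)\leq T.
\]
By the first inequality, the chain cannot skip an annulus. It also avoids every annulus whose index is congruent to $i$ modulo $n+2$. Hence it lies in the annuli with indices $k,\dots,k+n$ for some $k\geq0$. The second inequality now gives $\rho(\xi_x,\xi_y)\leq e^{(1-k)T}=s_{k+n}$. Thus the map $x\mapsto\xi_x$ takes our chain to an $s_{k+n}$-chain in
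\[
\chi_k^{-1}(i)\cup\dots\cup\chi_{k+n}^{-1}(i).
\]
By Lemma \ref{Chain}, this union is $(s_{k+n},s_{k-1})$-small. So the endpoints $p,q$ of the original chain satisfy $\log\rho(\xi_p,\xi_q)\leq(n+2-k)T$. Since $t_p,t_q\in[kT,(k+n+1)T)$, we obtain from \eqref{Polar} that
\[
d(p,q)\leq2(k+n+1)T+2(n+2-k)T+c=(4n+6)T+c.
\]
The last assertion follows from Lemma \ref{Dictionary}.(i).
\end{proof}

\begin{proposition}[Lower bound]\label{Lower}
We have $\asdim X\geq\dim Z+1$.
\end{proposition}

\begin{proof}
Let $m\coloneqq\asdim X<\infty$ and fix a $(c+1,D)$-coloring of $X$ with $m+1$ colors. Equip $Y\coloneqq Z\times[1,2]$ with the maximum metric. For $L\geq1$, pull the coloring back along the map
\[
Y\to X,\qquad(\xi,u)\mapsto\gamma_\xi(Lu).
\]
By Lemma \ref{Rays}, points at distance at most $e^{-2L}$ have images at distance at most $c+1$. By the same lemma, points whose images are at distance at most $D$ are at distance at most
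\[
D_L\coloneqq\max\{(D+c)/L,\ e^{(D+c)/2-L}\}.
\]
We thus get an $(e^{-2L},D_L)$-coloring of $Y$. Since $D_L\to0$ as $L\to\infty$, Lemma \ref{Dictionary}.(ii) shows that $\dim Y\leq m$. On the other hand, $\dim Y=\dim Z+1$ by Theorem \ref{Product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} modulo Theorem \ref{Ldim}]
The three results above give
\[
\dim Z+1\leq\asdim X\leq\ldim Z+1=\dim Z+1<\infty.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{Ldim}}\label{SecLdim}

We use only that $Z$ is compact and satisfies Lemma \ref{Magnify}. The first step is the usual coloring of a net; compare \cite[Lemma 2.3]{LS} and \cite{BL}.

\begin{lemma}[Sorting the balls]\label{Sort}
There is $N\in\bN$ with the following property. For every $r\in(0,1/3]$ we can write $Z=Z_1\cup\dots\cup Z_N$, where each $Z_j$ is a union of closed balls of radius $r$, and points in different balls of $Z_j$ are more than $r$ apart.
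\end{lemma}

\begin{proof}
By compactness, subsets of $Z$ with mutual distances at least $\lambda^{-1}3^{-K}$ have at most $N$ elements, for some $N$. Let $S\subset Z$ be a maximal set with mutual distances greater than $r$; the closed $r$-balls around its points cover $Z$. By \eqref{Mag}, a closed ball of radius $3r$ contains at most $N$ points of $S$. We can therefore distribute the points of $S$ one at a time into sets $S_1,\dots,S_N$, so that points in the same $S_j$ are more than $3r$ apart. Let $Z_j$ be the union of the closed $r$-balls around the points of $S_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ldim}]
The sets $Z_j$ are $(r,2r)$-small, so $n\coloneqq\dim Z$ is finite by Lemma \ref{Dictionary}.(ii). We have to show that $\ldim Z\leq n$.

Given $\theta\in(0,1)$, use Lemma \ref{Dictionary}.(ii) to choose an $(s,\theta^K/\lambda)$-coloring of $Z$ with colors $0,\dots,n$ for some $s>0$, and put
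\[
\sigma(\theta)\coloneqq\min\{\theta,(s/\lambda)^K\}.
\]
By \eqref{Mag}, this coloring pulls back to a $(\sigma(\theta)r,\theta r)$-coloring of any closed ball of radius $r\leq1$. If $Z_j$ is as in Lemma \ref{Sort}, then a $\sigma(\theta)r$-chain in $Z_j$ stays within one ball. Coloring the balls separately, we thus obtain a $(\sigma(\theta)r,\theta r)$-coloring of $Z_j$.

Now define $\varepsilon_0\coloneqq1$ and $\varepsilon_j\coloneqq\sigma(\varepsilon_{j-1}/3)$ for $1\leq j\leq N$. These numbers do not depend on $r$, and $\varepsilon_j\leq\varepsilon_{j-1}/3$. For $r\leq1/3$, give each $Z_j$ an $(\varepsilon_jr,\varepsilon_{j-1}r/3)$-coloring as above, and let $A_j^i\subset Z_j$ be the class of color $i$. By Lemma \ref{Chain}, each of the $n+1$ sets
\[
A_1^i\cup\dots\cup A_N^i\qquad(0\leq i\leq n)
\]
is $(\varepsilon_Nr,r)$-small. These sets cover $Z$, so $\ldim Z\leq n$ by Lemma \ref{Dictionary}.(iii).
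\end{proof}

This completes the proof of Theorem \ref{Main}.

\section{Application to hyperbolic approximate groups}

Let $(\Lambda,\Lambda^\infty)$ be a countable \emph{approximate group}. This means that $\Lambda$ is a symmetric generating set of the countable group $\Lambda^\infty$, contains the identity, and satisfies $\Lambda^2\subset\Lambda F$ for some finite $F\subset\Lambda^\infty$. We equip $\Lambda^\infty$ with a proper left-invariant metric and its subsets with the restricted metric. The approximate group is \emph{hyperbolic} if $\Lambda$ is coarsely equivalent to a proper geodesic hyperbolic space $X$, and then $\partial\Lambda$ is represented by $\partial X$; see \cite[Sec.\ 5.1]{CHT}.

\begin{proof}[Proof of Corollary \ref{MainAG}]
Asymptotic dimension is a coarse invariant by Lemma \ref{Dictionary}.(i). In view of Theorem \ref{Main}, it therefore suffices to show that $X$ is quasi-cobounded. We follow the idea of \cite[Sec.\ 3.3]{CHT}.

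Since $\Lambda^3\subset\Lambda F^2$, the set $\Lambda^3$ lies in a bounded neighborhood of $\Lambda$. Hence there are mutually coarsely inverse coarse equivalences $\varphi\colon\Lambda^3\to X$ and $\psi\colon X\to\Lambda^3$ with $\psi(X)\subset\Lambda$. For $g\in\Lambda^2$ define
\[
f_g\colon X\to X,\qquad f_g(x)\coloneqq\varphi(g\psi(x)).
\]
Left multiplication is isometric, so there is $M$ independent of $g$ such that $d(x,y)\leq1$ implies $d(f_g(x),f_g(y))\leq M$. As $X$ is geodesic, we get $d(f_g(x),f_g(y))\leq Md(x,y)+M$ for all $x,y$. Moreover, $g^{-1}\psi(\varphi(g\psi(x)))\in\Lambda^3$ is uniformly close to $\psi(x)$, so $f_{g^{-1}}\circ f_g$ is uniformly close to the identity. Thus the $f_g$ are quasi-isometries with uniform constants. Finally, given $x,y\in X$, the element $g\coloneqq\psi(y)\psi(x)^{-1}\in\Lambda^2$ satisfies $f_g(x)=\varphi(\psi(y))$, which is uniformly close to $y$.
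\end{proof}

\end{document}
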